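# The supermarket model in heavy traffic: mean-field behaviour up to the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eschenfeldt and Gamarnik proved a deterministic limit for the short queues of the supermarket model. Their theorem covers fixed levels and bounded times, and requires $1-\lambda\gtrsim n^{-1/2}$. We extend it to the optimal range $n(1-\lambda)\to\infty$. For initial states near the equilibrium level, we prove an approximation that is uniform over all levels and all times and has the optimal error rate. In steady state we prove bounds whose constants do not depend on the number of choices $d$. For every sequence $d_n\ge2$, the mean-field profile is asymptotically correct if and only if $n(1-\lambda)\to\infty$.

## 1. Model and results

There are $n$ unit-rate exponential servers with infinite buffers. Jobs arrive as a Poisson process of rate $\lambda n$, where $0<\lambda<1$. Each job samples $d\ge2$ queues uniformly with replacement and joins a shortest one. Put
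$$\varepsilon=1-\lambda,\qquad \Delta=n\varepsilon,\qquad z_k=\varepsilon d^k .$$
Let $S_k$ be the fraction of queues with at least $k$ jobs, so $S_0=1$. Put $X_k=1-S_k$ and $M_k=\sum_{i\ge k}S_i$. Then $M=M_1$ is the average queue length. The process $S$ is a Markov chain, with generator $G$ and transitions
$$S_k\to S_k+\tfrac1n\ \text{ at rate } n\lambda(S_{k-1}^d-S_k^d),\qquad S_k\to S_k-\tfrac1n\ \text{ at rate } n(S_k-S_{k+1}).\tag{1}$$
Thus $M_k$ rises by $1/n$ at rate $n\lambda S_{k-1}^d$ and falls by $1/n$ at rate $nS_k$.

The mean-field equations are
$$\dot s_k=\lambda(s_{k-1}^d-s_k^d)-(s_k-s_{k+1}),\qquad s_0=1.\tag{2}$$
We use the following classical facts [2, 3]. Started from a state of the chain, (2) has a unique $[0,1]$-valued solution. This solution is nonincreasing and summable in $k$, and
$$s_k(t)\to\pi_k:=\lambda^{(d^k-1)/(d-1)}\qquad(t\to\infty).$$
Write $x_k=1-s_k$ and $m_k=\sum_{i\ge k}s_i$, so that $\dot m_k=\lambda s_{k-1}^d-s_k$. For $k\ge1$,
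$$1-2\varepsilon d^{k-1}\le\pi_k\le e^{-\varepsilon d^{k-1}}.\tag{3}$$
Finally, put $(Lv)_k=dv_{k-1}-(d+1)v_k+v_{k+1}$ and $|v|_\rho=\sum_k\rho^{-k}|v_k|$. The symbol $\|\cdot\|_p$ denotes the $L^p$ norm of a random variable.

### Best previous results

* **Transient, fixed $d$.** Let $\varepsilon\sim\beta/\eta_n$ with $\eta_n\to\infty$ and $\eta_n=O(\sqrt n)$. Eschenfeldt and Gamarnik [1] proved that $T^n=\eta_nX$ converges, coordinatewise on bounded time intervals, to the solution of $\dot T=LT$, $T_0=0$. They conjectured that in steady state $T^n_k\to\beta(d^k-1)/(d-1)$, and that $S_k\approx\exp(-z_k/(d-1))$ for $k=\log_d\eta_n+O(1)$.
* **Steady state, $d=2$, $\varepsilon\asymp n^{-a}$.** Ying [4] justified the mean-field approximation for $a<1/5$. With buffers of size $O(\log n)$, the mean-square error is at most $n^{-1+4a+o(1)}$ for $a<1/4$ [4, 5]. For $a<1/18$, Hairi, Liu and Ying [5] identify its leading term and bound it by $n^{-1+2a+o(1)}$. Gast [6] conjectured from numerical evidence that the correction to the mean queue length has order $1/\Delta$.
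* **Growing $d$.** Brightwell and Luczak [7], Brightwell, Fairthorne and Luczak [8], and Varma, Castro and Maguluri [9] describe the steady state in parameter ranges where $d$ is at least of order $\log^2n$. Smaller $d$ is listed as open in [9], even for $a<1/2$. Finite-time limits with $d\to\infty$ are in [10].
* **The critical point.** For fixed $d$ and $\Delta=1$, Kalimulina [11] proved that the limiting stationary profile is random and that the centered mean has a diffusion limit.

### New results

The first theorem is that of [1] with $O(\sqrt n)$ replaced by $o(n)$, and without the almost sure bound on the initial state assumed there.

**Theorem A.** Fix $d\ge2$ and $\rho>1$. Let $\lambda_n\to1$, $\eta_n\to\infty$ and $\eta_n=o(n)$. Suppose that $T^n(0)\Rightarrow T(0)$ in the product topology and that $\limsup_n\mathbb E|T^n(0)|_\rho<\infty$. Then $T^n\Rightarrow T$ on every bounded time interval, where $\dot T=LT$ and $T_0=0$.

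This range is optimal. If $\eta_n\ge cn$, then $T_k^n$ lives on a lattice of mesh at least $c$ and cannot converge to a nonconstant continuous path.

Theorem A is the easy step. The next two theorems are the main results.

**Theorem B (all levels, all times).** Fix $d\ge2$ and $A\ge1$. There are $C$ and $\Delta_0$, depending only on $d$ and $A$, with the following property. Let $\Delta\ge\Delta_0$, and let $S(0)$ be deterministic with
$$1-Az_k\le S_k(0)\le A/z_k\qquad(k\ge1).\tag{H}$$
Let $s$ solve (2) with $s(0)=S(0)$. Then for all $t\ge0$ and $k\ge1$,
$$\mathbb E\exp\big(\sqrt\Delta\,|M_k(t)-m_k(t)|\big)\le C,\tag{4}$$
$$\mathbb E\sup_{t\le u\le t+1}|S_k(u)-s_k(u)|^2\le \frac{C\min(1,z_k)^2}{\Delta}.\tag{5}$$

Condition (H) says that the initial queue lengths have geometric tails around $\log_d(1/\varepsilon)$. For example, it holds with $A=1$ if all queues have length $\lfloor\log_d(1/\varepsilon)\rfloor$. In the scaling of [1], (5) approximates $T_k^n$ with error $O(d^k\sqrt{\eta_n/n})$, uniformly in time. It also covers the levels $\log_d\eta_n+O(1)$, which the method of [1] does not reach.

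**Theorem C (steady state, uniformly in $d$).** Let $S$ have the stationary law.

(a) For all $n\ge1$, $d\ge2$, $\lambda\in(0,1)$ and $k\ge1$,
$$0\le \mathbb ES_k-\pi_k\le \frac{24\,d^{k-1}}n,\qquad \operatorname{Var}S_k\le\operatorname{Cov}(S_k,M)\le\frac{4\,d^{k-1}}n .$$

(b) If $\Delta\ge1000$, then for every $d\ge2$,
$$0\le \mathbb EM-\sum_{k\ge1}\pi_k\le 211\,\frac{\log\Delta}{\Delta},\qquad \mathbb E\sum_{k\ge1}|S_k-\pi_k|\le40\sqrt{\frac{\log\Delta}{\Delta}}.$$

(c) For all real $y$ and $\delta>0$, $\ \mathbb P(|M-y|\le\delta)\le2\delta\Delta+\varepsilon$.

Hence, for arbitrary sequences $d_n\ge2$ and $\lambda_n\in(0,1)$, we have $\sum_k|S_k-\pi_k|\to0$ in probability **if and only if** $n(1-\lambda_n)\to\infty$.

By (3) and (b), the mean queue length is $\log_d(1/\varepsilon)+O(1)$ whenever $\Delta\ge1000$, with an absolute constant. This determines the profile and the mean in the regime left open in [9]. We do not address the maximum queue length, which [7, 8] determine in their ranges.

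**Corollary D (fixed $d$).** There are $C$ and $\Delta_0$, depending only on $d$, such that in steady state with $\Delta\ge\Delta_0$,
$$\|S_k-\pi_k\|_2\le\frac{C\min(1,z_k)}{\sqrt\Delta},\qquad \sum_k\mathbb E(S_k-\pi_k)^2\le\frac C\Delta,\qquad 0\le\mathbb EM-\sum_{k\ge1}\pi_k\le\frac C\Delta .$$
If also $\lambda\ge\frac12$, then $\operatorname{Var}S_1\ge\varepsilon^2/(C\Delta)$ and $\operatorname{Var}M\ge1/(C\Delta)$. So the rate $\Delta^{-1/2}$ in Theorem B is optimal.

The first bound proves both steady-state conjectures of [1] for every $\eta_n\to\infty$ with $\eta_n=o(n)$. The second gives mean-square error $O(n^{-1+a})$ for every $a<1$. The third is an upper bound of the order conjectured in [6].

**Methods.** Theorem B uses a discrete version of the Cole–Hopf substitution, which reduces the nonlinear stochastic dynamics to a linear maximum principle. Theorem C uses Harris's correlation inequality [12] to close the covariance equations as inequalities.

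## 2. Proof of Theorem A

Put $\phi(x)=\lambda(1-(1-x)^d)$. By (1),
$$GX_k=\phi(X_{k-1})-\phi(X_k)-X_k+X_{k+1}.\tag{6}$$
On $[0,1]$ we have
$$0\le\phi'\le d,\qquad d-\phi'(x)\le d^2(\varepsilon+x).\tag{7}$$
The coordinate $X_k$ jumps by $\pm1/n$. Its upward rate is at most $nX_{k+1}$, and its total rate is at most $(d+1)nX_{k+1}$.

Fix $t_1$. Counting only upward jumps gives
$$\mathbb E\sup_{u\le t}T_k^n(u)\le \mathbb ET_k^n(0)+\int_0^t\mathbb ET^n_{k+1}(u)\,du .$$
As in [1], sum with weights $\rho^{-k}$ and apply Gronwall's inequality. This gives $\mathbb E\sup_{u\le t_1}T_k^n(u)\le C\rho^k$ for large $n$.

By (6),
$$T_k^n(t)=T_k^n(0)+\int_0^t\big[(LT^n)_k+U_k-U_{k-1}\big]du+N_k(t),$$
where $N_k$ is a martingale and $U_k=\eta_n(dX_k-\phi(X_k))$. By (7),
$$0\le U_k\le T_k^n\min\{d,\ d^2(\varepsilon+T_k^n/\eta_n)\}.$$
So for each $k$, $\sup_{t\le t_1}U_k$ tends to $0$ in probability and has mean at most $C\rho^k$. Hence $\sup_{t\le t_1}|U|_{2\rho}\to0$ in probability. Doob's inequality gives $\mathbb E\sup_{t\le t_1}N_k^2\le C\rho^k\eta_n/n$, so the same conclusion holds for $N$.

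The operator $L$ is bounded for $|\cdot|_{2\rho}$. Gronwall's inequality therefore gives
$$\sup_{t\le t_1}|T^n(t)-e^{tL}T^n(0)|_{2\rho}\to0\quad\text{in probability}.$$
Closed $|\cdot|_\rho$-balls are compact for $|\cdot|_{2\rho}$, so $T^n(0)\Rightarrow T(0)$ in the latter norm. The continuous mapping theorem completes the proof. ∎

## 3. Proof of Theorem B

In this section, constants depend only on $d$ and $A$.

**Lemma 1 (maximum principle).** Let $y_k(t)$, $k\ge1$, be locally absolutely continuous, with $\sup_ky_k$ bounded above on bounded time intervals. Suppose that almost everywhere
$$\dot y_k\le a_k(t)(y_{k-1}-y_k)+b_k(t)(y_{k+1}-y_k),\qquad 0\le a_k,b_k\le B,$$
with the convention $y_0=y_1$. Then $\sup_ky_k(t)\le\sup_ky_k(0)$.

*Proof.* Let $c=\sup_ky_k(0)$ and $v=\sup_k(y_k-c)^+$. The derivative of $(y_k-c)^+$ is at most $2Bv$ almost everywhere. So $v(t)\le2B\int_0^tv$, and $v=0$. ∎

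### Step 1. Deterministic estimates

We use a profile that is a strict supersolution of the equations for $m_k$. For $k\ge0$ put
$$w_k=\frac{\varepsilon(d^k-1)}{8Ad},\qquad \hat s_k=\frac1{1+w_k},\qquad \hat m_k=\sum_{i\ge k}\hat s_i,\qquad r_k=\hat s_{k+1}-\lambda\hat s_k^d .$$

**Lemma 2.**

(i) For all $k\ge0$, $r_k\ge\varepsilon\hat s_k/(2d)$. If $\hat s_k\le\frac12$, then $r_k\ge\hat s_k/(d(d+2))$.

(ii) For all $t\ge0$ and $k\ge1$, $\ 0\le\hat m_k-m_k(t)\le C$.

(iii) For all $t\ge0$ and $k\ge0$, $\ s_k(t)\le C\hat s_k$ and $x_k(t)\le Cz_k$.

*Proof.* (i) Write $w=w_k$. We have $w_{k+1}\le dw+\varepsilon/2$ and $(1+w)^d\ge1+dw+w^2$. Therefore
$$r_k\ge\frac{1-\varepsilon/2}{1+dw}-\frac{\lambda}{1+dw+w^2}=\frac1{1+dw}\Big(\frac\varepsilon2+\frac{\lambda w^2}{1+dw+w^2}\Big).$$
The prefactor is at least $\hat s_k/d$. If $w\ge1$, the bracket is at least $1/(d+2)$.

(ii) Let $j$ be the least index with $z_j>2A$. Then $z_j\le2Ad$. Using (H) and $w_i\le z_i/(8Ad)$, we get
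$$\hat s_i\ge A/z_i\ge s_i(0)\quad(i\ge j),\qquad \hat s_j-s_j(0)\ge\tfrac14,\qquad \sum_{i<j}(1-\hat s_i)\le\tfrac14 .$$
Hence $m_k(0)\le\hat m_k$ for all $k$. Since $r_{k-1}\ge0$, the differences $y_k=m_k-\hat m_k$ satisfy
$$\dot y_k\le\lambda(s_{k-1}^d-\hat s_{k-1}^d)-(s_k-\hat s_k)=a_k(y_{k-1}-y_k)+(y_{k+1}-y_k)$$
with $0\le a_k\le d$. Lemma 1 gives $m_k(t)\le\hat m_k$.

Each of $\hat s$, $\pi$ and $s(0)$ lies between $1-Cz_k$ and $C/z_k$. So each is within $\ell^1$-distance $C$ of the sequence $\mathbf 1\{z_k\le1\}$. Applying Lemma 1 in the same way to $\sum_{i\ge k}\pi_i-m_k$ gives
$$m_k(t)\ge\sum_{i\ge k}\pi_i-C\ge\hat m_k-C'.$$

(iii) If $z_k\le1$, then $\hat s_k\ge\frac12$. Otherwise $s_k\le\hat m_k\le C/z_k\le2C\hat s_k$. This proves the first bound.

For the second, let $k_*=\max\{k:z_k\le1\}$. By (ii), there is an integer constant $C_0$ such that
$$\sum_{i=1}^{k_*}x_i=k_*-m_1+m_{k_*+1}\le C_0 .$$
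Put $k_0=k_*-2C_0$. For $k\ge k_0$ we have $z_k\ge d^{-2C_0-1}$, and the bound is trivial. So assume $k_0>1$. Since $x_i$ is nondecreasing in $i$, we have $x_{k_0}(t)\le\frac12$ for all $t$.

For $H\ge1$, the profile $\underline s_k=\pi_k^H$ is the fixed point for load $\lambda^H\le\lambda$. So the right side of (2) is nonnegative at $\underline s$. By (3), $1-\underline s_k\ge\frac12\min(1,Hz_k/d)$ for $k\ge1$. For a large constant $H$, it follows that $\underline s_{k_0}\le s_{k_0}(t)$ for all $t$, and that $\underline s_k\le s_k(0)$ for $k\le k_0$.

The equations (2) for $1\le k<k_0$ form a finite cooperative system. The standard comparison theorem gives $s_k(t)\ge\underline s_k$ for these $k$. Hence $x_k\le H(1-\pi_k)\le Hz_k$. ∎

### Step 2. Proof of (4)

Put
$$\theta=\sqrt\Delta,\qquad \kappa=\frac\theta n=\frac\varepsilon\theta,\qquad \tau=\frac d\theta,\qquad \alpha=\frac H\theta .$$
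Here $H\ge2d$ is a new large constant. We take $\Delta_0$ large enough that $\kappa,\tau,\alpha\le1$.

**Lemma 3.** For each $\sigma\in[0,1]$ there is $b(\sigma)\in[0,e^d]$ such that, for all $x\in[0,1]$,
$$x^d\le\sigma^d+e^d\tau\sigma\mathbf 1\{\sigma<\tau\}+b(\sigma)\big(e^{\theta(x-\sigma)}-1\big).$$

*Proof.* Let $R=e^{\theta(x-\sigma)}$. If $\sigma\ge\tau$, concavity of $R\mapsto R^{\tau/\sigma}$ gives
$$x^d\le\sigma^de^{d(x-\sigma)/\sigma}=\sigma^dR^{\tau/\sigma}\le\sigma^d+\tau\sigma^{d-1}(R-1).$$
If $\sigma<\tau$, use $(y/d)^d\le y^d/d!\le e^y-1$ with $y=\theta x$ to get
$$x^d\le\tau^d(e^{\theta x}-1)=\tau^d(e^{\theta\sigma}-1)+\tau^de^{\theta\sigma}(R-1).$$
By convexity, $e^{\theta\sigma}-1\le e^d\sigma/\tau$. Also $\tau^{d-1}\le\tau$. ∎

**Upper tail.** Define
$$\sigma_k=s_k+\alpha(\hat s_k-s_k),\qquad \mu_k=\sum_{i\ge k}\sigma_i,\qquad Y_k=e^{\theta(M_k-\mu_k)}.$$
Then $Y_k/Y_{k+1}=e^{\theta(S_k-\sigma_k)}$ and $Y_0=Y_1$. Since $e^{\pm\kappa}-1\le\pm\kappa+\kappa^2$,
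$$(\partial_t+G)Y_k\le\theta Y_k\big[(1+\kappa)\lambda S_{k-1}^d-(1-\kappa)S_k-\dot\mu_k\big].$$
Apply Lemma 3 with $x=S_{k-1}$ and $\sigma=\sigma_{k-1}$, and use $-\theta(S_k-\sigma_k)\le Y_{k+1}/Y_k-1$. This gives
$$(\partial_t+G)Y_k\le a_k(t)(Y_{k-1}-Y_k)+(1-\kappa)(Y_{k+1}-Y_k)+\theta Y_kE_k.\tag{8}$$
The coefficient $a_k=\theta(1+\kappa)\lambda b(\sigma_{k-1})$ is *deterministic*, and
$$E_k\le\lambda\sigma_{k-1}^d-\sigma_k-\dot\mu_k+2\kappa\sigma_{k-1}+2e^d\tau\sigma_{k-1}\mathbf 1\{\sigma_{k-1}<\tau\}.$$

We claim that $E_k\le0$. Since $\dot\mu_k=(1-\alpha)(\lambda s_{k-1}^d-s_k)$, convexity of $x^d$ gives
$$\lambda\sigma_{k-1}^d-\sigma_k-\dot\mu_k\le-\alpha r_{k-1}.$$
By Lemma 2(iii), $\sigma_{k-1}\le C\hat s_{k-1}$ with $C$ independent of $H$. So Lemma 2(i) gives $2\kappa\sigma_{k-1}\le\alpha r_{k-1}/2$ for large $H$.

If $\sigma_{k-1}<\tau$, then $\hat s_{k-1}\le\sigma_{k-1}/\alpha<d/H\le\frac12$. The second bound in Lemma 2(i) then gives $2e^d\tau\sigma_{k-1}\le\alpha r_{k-1}/2$ for large $H$. This proves the claim.

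The total jump rate is bounded, and $n(M(t)-M(0))$ is at most the Poisson number of arrivals. So Dynkin's formula applies, and $\sup_k\mathbb EY_k(t)$ is locally bounded. By Lemma 2(ii), $Y_k(0)\le1$. Taking expectations in (8) and applying Lemma 1 gives $\mathbb EY_k(t)\le1$, that is,
$$\mathbb Ee^{\theta(M_k-m_k)}\le e^{H(\hat m_k-m_k)}.\tag{9}$$

**Lower tail.** Now put $\sigma_k=s_k-\alpha(\hat s_k-s_k)$, $\mu_k=\sum_{i\ge k}\sigma_i$ and $Y_k=e^{-\theta(M_k-\mu_k)}$. Then
$$(\partial_t+G)Y_k\le\theta Y_k\big[-(1-\kappa)\lambda S_{k-1}^d+(1+\kappa)S_k+\dot\mu_k\big].$$
Let $a=ds_{k-1}^{d-1}$ and $F=(1+\alpha)s_{k-1}^d-\alpha\hat s_{k-1}^d$. The tangent to $x^d$ at $s_{k-1}$ lies below the graph at both $S_{k-1}$ and $\hat s_{k-1}$. Hence
$$S_{k-1}^d\ge F+a(S_{k-1}-\sigma_{k-1}).$$
Using $y\le e^y-1$ twice,
$$(\partial_t+G)Y_k\le(1-\kappa)\lambda a(Y_{k-1}-Y_k)+(1+\kappa)(Y_{k+1}-Y_k)+\theta Y_kE_k',$$
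where, for large $H$,
$$E_k'=-\alpha r_{k-1}+\kappa(\lambda F+\sigma_k)\le-\alpha r_{k-1}+4\kappa s_{k-1}\le0 .$$
Again $Y_k(0)\le1$, and Lemma 1 gives
$$\mathbb Ee^{-\theta(M_k-m_k)}\le e^{H(\hat m_k-m_k)}.\tag{10}$$
Now (4) follows from (9), (10) and Lemma 2(ii).

*Remark.* The proofs of (9) and (10) use only the upper bound in (H), and $\hat m_1\le C\log(2/\varepsilon)$. Under that bound alone, which allows the empty initial state, Jensen's inequality gives $\sup_{t,k}\mathbb E|M_k-m_k|\le C\log(2/\varepsilon)/\sqrt\Delta$.

### Step 3. Proof of (5)

Let $Z_k=X_k-x_k$. By (4),
$$\|Z_k(t)\|_4\le C/\theta\quad\text{for all }k,t.\tag{11}$$
We must gain a factor $z_k$ at the low levels. Put $R_k=dZ_k-[\phi(X_k)-\phi(x_k)]$. By (6), (7) and Lemma 2(iii),
$$(\partial_t+G)Z_k=[\phi(X_{k-1})-\phi(x_{k-1})]-(d+1)Z_k+Z_{k+1}+R_k,$$
$$|R_k|\le C_1(z_k+|Z_k|)|Z_k|.\tag{12}$$

Let $\gamma=(d^{3/4}-1)(d^{1/4}-1)$ and $\delta=\min\{\gamma/(4C_1),1/(4d)\}$. By Lemma 2(iii), there is a constant $c_0\in(0,\delta]$ such that $\sum_{j\le k}x_j\le\delta/2$ whenever $z_k\le c_0$.

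For levels with $z_k>c_0$, (11) is already of the required order. So suppose $z_1\le c_0$, and let $K$ be the largest index with $z_K\le c_0$. Then $c_0<z_{K+1}\le\frac14$.

**A tail bound.** Let $k\le K$. If $X_k>\delta$, then $X_j>\delta$ for all $j\ge k$. In that case
$$(M_{K+1}-m_{K+1})-(M_1-m_1)=\sum_{j\le K}Z_j\ge(K-k+1)\delta/2 .$$
Enlarge $\Delta_0$ so that $e^{-\theta\delta/16}\le1/(d\theta)$. Then (4) gives
$$\mathbb P(X_k>\delta)^{1/4}\le Ce^{-\theta\delta(K-k+1)/16}\le Cz_k/\theta.\tag{13}$$

**A barrier inequality.** Let $p\in\{2,4\}$ and $\zeta_k=\|Z_k\|_p$. Taylor's formula and the jump-rate bound of Section 2 give
$$\frac d{dt}\mathbb EZ_k^p\le p\,\mathbb E\big[Z_k^{p-1}(\partial_t+G)Z_k\big]+\frac Cn\mathbb E\big[X_{k+1}(|Z_k|+1/n)^{p-2}\big].$$
Use Hölder's inequality, $|\phi'|\le d$, and $\|X_{k+1}\|_p\le Cz_k+\zeta_{k+1}$. Whenever $\zeta_k\ge1/n$, we obtain
$$\dot\zeta_k\le(L\zeta)_k+\|R_k\|_p+\frac{C(z_k+\zeta_{k+1})}{n\zeta_k}.$$

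Call $v_0,\dots,v_{K+1}$ a *barrier* if $v_k\ge z_k/\theta$, $v_{k+1}\le4dv_k$, and $v_{K+1}\ge\sup_t\zeta_{K+1}(t)$. Note that $v_k\ge\varepsilon/\theta=\theta/n\ge1/n$. We have $\zeta_0\equiv0$ and $\zeta_k(0)=0$. If some $\zeta_k$ with $1\le k\le K$ ever reaches $v_k$, then at the first such time
$$0\le\dot\zeta_k\le(Lv)_k+\|R_k\|_p+C\varepsilon/\theta,\tag{14}$$
with $C$ independent of the barrier. We contradict (14) twice, using the identity
$$(Lz^a)_k=(d^a-1)(1-d^{1-a})z_k^a .$$

**First, $p=4$.** Let $v_k=H_1z_k^{3/4}/\theta$. By (11), this is a barrier for a large constant $H_1$, and $Lv=-\gamma v$. Since $x_k\le\delta$, the event $|Z_k|>\delta$ implies $X_k>\delta$. So (12) and (13) give
$$\|R_k\|_4\le\tfrac\gamma2\zeta_k+Cz_k/\theta .$$
The right side of (14) is then at most $(-\frac\gamma2H_1z_k^{3/4}+Cz_k)/\theta$, which is negative for large $H_1$. Therefore $\|Z_k\|_4\le H_1z_k^{3/4}/\theta$ for all $t$ and $k\le K$.

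**Second, $p=2$.** The last bound and (12) give $\|R_k\|_2\le Cz_k^{3/2}/\theta$. Let
$$v_k=\frac{H_2}\theta\big(z_k-z_k^{3/2}+\sqrt{\varepsilon z_k}\big).$$
This lies between $H_2z_k/(2\theta)$ and $2H_2z_k/\theta$, so it is a barrier for large $H_2$. Also $(Lv)_k\le-cH_2(z_k^{3/2}+\varepsilon)/\theta$ with $c=c(d)>0$. For large $H_2$, this contradicts (14).

Together with (11), we have shown that
$$\|Z_k(t)\|_2\le C\min(1,z_k)/\theta\quad\text{for all }k,t.\tag{15}$$

**The supremum over a time window.** The drift of $Z_k$ has absolute value at most $(d+1)(|Z_{k-1}|+|Z_k|+|Z_{k+1}|)$. The martingale part of $Z_k$ has expected quadratic variation on $[t,t+1]$ at most
$$\frac{d+1}n\sup_u\mathbb EX_{k+1}(u)\le\frac{C\min(1,z_k)}n\le\frac{C\min(1,z_k)^2}\Delta .$$
So (15) and Doob's inequality give (5). ∎

## 4. Proof of Theorem C

The rates (1) define a Markov chain for every real $d\ge1$. We prove (a) for all **real** $d\ge2$, because the proof of (b) needs this.

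### Step 1. Two order properties

The first is Turner's comparison [13]. We include the proof to cover real $d$.

**Lemma 4.** For $d\ge1$, the chain is positive recurrent and $M$ has finite stationary moments of all orders. If $d\ge d'\ge1$, then in steady state $\mathbb EM_k\le\mathbb EM_k'$ for all $k$, where primes refer to the system with parameter $d'$.

*Proof.* Start both systems empty. Drive them by common Poisson streams of rates $n\lambda$ and $n$, with independent uniform marks $U$. At an event of the first stream, $M_k$ rises if and only if $U\le S_{k-1}^d$. At an event of the second, it falls if and only if $U\le S_k$.

Suppose $M_i\le M_i'$ for all $i$, with equality at $i=k$. Then $S_{k-1}\le S'_{k-1}$ and $S_k\ge S_k'$. So no event can destroy the inequalities $M_i\le M_i'$. The case $d'=1$ consists of $n$ independent stable M/M/1 queues, which gives recurrence and the moment bounds. Letting $t\to\infty$ gives the comparison. ∎

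We use **Harris's theorem** [12] in the following form. Consider a continuous-time Markov chain on a finite partially ordered set. Suppose its semigroup preserves increasing functions, and every jump is between comparable states. Then, from any deterministic initial state, increasing functions of the state at time $t$ have nonnegative covariance.

**Lemma 5.** In steady state, square-integrable coordinatewise increasing functions of $S$ have nonnegative covariance.

*Proof.* First suppress upward jumps of $S_k$ for $k>b$, so that the state space is finite. Each jump changes one coordinate, so it is between comparable states.

Suppose $S\le S'$ and $S_k=S_k'$. By (1), the upward rate of coordinate $k$ is no larger in $S$ than in $S'$, and its downward rate is no smaller. Coupling like jumps maximally therefore preserves the order, and Harris's theorem applies.

Start from the empty state, let $b\to\infty$ at fixed $t$, and then let $t\to\infty$. The laws converge in total variation, which proves the claim for bounded functions. Truncation gives the general case. ∎

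### Step 2. Covariance inequalities

Let $u_k=\mathbb ES_k$. Stationarity of $M_{k+1}$ gives the standard identity (see [14])
$$u_{k+1}=\lambda\mathbb ES_k^d .\tag{16}$$
So $u_1=\lambda$, and Jensen's inequality gives $u_k\ge\pi_k$ by induction. Define
$$V_{ij}=\operatorname{Cov}(S_i,S_j),\qquad W_{ij}=\lambda\operatorname{Cov}(S_i^d,S_j).$$
Both $\lambda x^d$ and $dx-\lambda x^d$ are increasing on $[0,1]$. Lemma 5 therefore gives
$$0\le W_{ij}\le dV_{ij}.\tag{17}$$
Also $\sum_{i,j}V_{ij}=\operatorname{Var}M<\infty$, so all sums below converge absolutely.

Let
$$B_{ij}=\operatorname{Cov}(GS_i,S_j)=W_{i-1,j}-W_{ij}-V_{ij}+V_{i+1,j}.$$
From $\mathbb EG(S_iS_j)=0$ and (16),
$$B_{ij}+B_{ji}=-\tfrac2n(u_i-u_{i+1})\mathbf 1\{i=j\}.\tag{18}$$

For a symmetric function $h:\{0,1,\dots\}^2\to[0,1]$, put
$$\Lambda(h)=\sum_{i,j\ge1}\Big(W_{ij}\big[h(i+1,j)-h(i,j)\big]+V_{ij}\big[h(i-1,j)-h(i,j)\big]\Big).$$
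Multiplying (18) by $h(i,j)$ and summing by parts gives
$$\Lambda(h)=\sum_{j\ge1}h(0,j)V_{1j}-\frac1n\sum_{i\ge1}h(i,i)(u_i-u_{i+1}).$$
The choice $h\equiv1$ gives the first statement below, and the second then follows:
$$\operatorname{Cov}(S_1,M)=\frac\lambda n,\qquad \Lambda(h)\le\frac1n\ \text{ for every such }h.\tag{19}$$

**The variance bound in (a).** Take $h(i,j)=1-g(i)g(j)$, where $g(i)=1-d^{-\min(i,k)}$. By (17), the terms of $\Lambda(h)$ with $i<k$ are nonnegative. Those with $i>k$ vanish. Those with $i=k$ sum to
$$(d-1)d^{-k}\sum_jg(j)V_{kj}\ge\tfrac14d^{1-k}\operatorname{Cov}(S_k,M).$$
By (19) and $V_{kj}\ge0$, we get $\operatorname{Var}S_k\le\operatorname{Cov}(S_k,M)\le4d^{k-1}/n$.

For the bias we need a bound that is summable over levels.

**Lemma 6.** $\ \sum_{k\ge1}d^{1-k}W_{kk}\le6/n$.

*Proof.* For $r\ge0$ put $P_r=\sum_{k\ge1}d^{1-k}V_{k,k+r}$. These sums are all at most $\operatorname{Var}M$.

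Suppose first that $2\le d\le4$, and take $h=d^{-\min(i,j)}$. By (17), the off-diagonal terms of $\Lambda(h)$ are nonnegative. The diagonal terms sum to $(1-1/d)P_0$. Hence
$$\sum_kd^{1-k}W_{kk}\le dP_0\le\frac{d^2}{(d-1)n}\le\frac6n .$$

Now suppose $d>4$. For $r\ge1$, take $h=d^{-\min(i,j)}\mathbf 1\{|i-j|>r\}$. By (17), the $(i,j)$ term of $\Lambda(h)$ is at least
$$\begin{cases}d^{1-i}V_{ij}&\text{if } j-i=r,\\ -d^{-\min(i,j)}V_{ij}&\text{if } |j-i|=r+1,\\ 0&\text{otherwise.}\end{cases}$$
So (19) gives $P_r\le\frac1n+\frac2dP_{r+1}$. Taking the supremum over $r\ge1$ yields $P_1\le2/n$.

The diagonal case of (18), together with (17), gives
$$W_{kk}\le dV_{k-1,k}+V_{k,k+1}+(u_k-u_{k+1})/n .$$
Therefore $\sum_kd^{1-k}W_{kk}\le2P_1+1/n\le5/n$. ∎

### Step 3. The bias bound in (a)

Put $e_k=u_k-\pi_k\ge0$ and $y_k=\log(u_k/\pi_k)$, so that $e_1=y_1=0$. By (16) and the inequality $\mathbb ES_k^{d+1}\ge(\mathbb ES_k^d)^{1+1/d}$,
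$$W_{kk}\ge u_{k+1}\big[(u_{k+1}/\lambda)^{1/d}-u_k\big]=u_ku_{k+1}\big(e^{y_{k+1}/d-y_k}-1\big)\ge u_ku_{k+1}\Big(\frac{y_{k+1}}d-y_k\Big).$$
Thus
$$d^{-k}y_{k+1}-d^{1-k}y_k\le \frac{d^{1-k}W_{kk}}{u_ku_{k+1}}.$$
Sum this over levels $1,\dots,k$, using Lemma 6 and the monotonicity of $u$. We obtain
$$e_{k+1}\le u_{k+1}y_{k+1}\le\frac{6d^k}{nu_k}.$$
This gives $e_{k+1}\le24d^k/n$ when $u_k\ge\frac14$.

Suppose instead that $u=u_k<\frac14$. The second derivative of $x^d$ is nondecreasing, so the ratio
$$\frac{x^d-u^d-du^{d-1}(x-u)}{(x-u)^2}$$
is nondecreasing in $x$. On $[0,1]$ it is therefore at most $(1-u)^{-2}<2$. Also $du^{d-1}\le\frac12$. By (16),
$$e_{k+1}\le\tfrac12e_k+2\operatorname{Var}S_k\qquad\text{whenever }u_k<\tfrac14.\tag{20}$$
By induction and the variance bound, the right side is at most $20d^{k-1}/n$. This completes (a).

### Step 4. Proof of (b)

We first bound the tail sums. For $k>K$ we have $(1-S_K)S_k\le S_k-\lambda S_k^d$, and the right side has mean $u_k-u_{k+1}$. Using Lemma 5,
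$$(1-u_K)\mathbb EM_{K+1}=\mathbb E[(1-S_K)M_{K+1}]+\operatorname{Cov}(S_K,M_{K+1})\le u_{K+1}+\operatorname{Cov}(S_K,M).$$
Consequently
$$\mathbb EM_K\le3u_K+8d^{K-1}/n\qquad\text{if }u_K\le\tfrac12.\tag{21}$$

Let $q=(\log\Delta)/\Delta\le0.007$. Let $K$ be the least index with $\varepsilon d^{K-1}\ge\log\Delta$. Then $K\ge2$ and $d^{K-2}/n<q$. Part (a) gives
$$\sum_{k<K}e_k\le48q,\qquad\sum_{k<K}\sqrt{\operatorname{Var}S_k}\le7\sqrt q .\tag{22}$$

When $d$ is large, $d^{K-1}/n$ may be much larger than $q$. We therefore lower the number of choices to
$$d'=\max\big\{2,\ (\varepsilon^{-1}\log\Delta)^{1/(K-1)}\big\}\le d .$$
Then $\log\Delta\le\varepsilon(d')^{K-1}\le2\log\Delta$. When $d'=2$, the upper bound follows from $\varepsilon2^{K-2}\le\varepsilon d^{K-2}<\log\Delta$.

In the $d'$-system, (3) and (a) give $u_K'\le1/\Delta+48q\le49q<\frac12$. By Lemma 4 and (21),
$$\mathbb EM_K\le\mathbb EM_K'\le147q+16q=163q .$$
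With (22), this gives $\sum_ke_k\le211q$. Since $\pi_k\le u_k$, it also gives
$$\mathbb E\sum_k|S_k-\pi_k|\le7\sqrt q+48q+2\cdot163q\le40\sqrt q .$$

### Step 5. Proof of (c)

Let $p_j=\mathbb P(nM=j)$. Balancing the flow between $j$ and $j+1$ jobs gives $n\lambda p_j\le np_{j+1}$. Hence $1\ge p_j\sum_{i\ge0}\lambda^i$, that is, $p_j\le\varepsilon$. An interval of length $2\delta$ contains at most $2n\delta+1$ multiples of $1/n$. This proves (c).

If $\Delta\to\infty$, part (b) gives $\sum_k|S_k-\pi_k|\to0$ in mean. If $\Delta$ stays bounded along a subsequence, then $\varepsilon\to0$ along it. Part (c) with small $\delta$ then shows that $M$ does not concentrate around any deterministic sequence. This proves the stated equivalence. ∎

## 5. Proof of Corollary D

Apply Theorem B with $S_k(0)=\mathbf 1\{z_k\le1\}$ and $A=1$, and let $t\to\infty$. The law of $S(t)$ converges to the stationary law, and $s_k(t)\to\pi_k$. By Lemma 2(iii) and dominated convergence, $m_1(t)\to\sum_{k\ge1}\pi_k$. Fatou's lemma applied to (5) gives the first bound. Applied to (4), it gives $\operatorname{Var}M\le C/\Delta$. By Lemma 5,
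$$\sum_k\operatorname{Var}S_k\le\operatorname{Var}M\le C/\Delta .$$

Let $K$ be the least index with $\varepsilon d^{K-1}\ge2$. By Theorem C(a) and (3), $\sum_{k\le K}e_k\le C/\Delta$, and $u_K\le e^{-2}+C/\Delta<\frac14$ for large $\Delta$. Summing (20) over $k\ge K$ gives
$$\sum_{k>K}e_k\le e_K+4\operatorname{Var}M\le C/\Delta .$$
This proves the third bound. The second follows because $\mathbb E(S_k-\pi_k)^2\le\operatorname{Var}S_k+e_k$.

Finally, (19) and the Cauchy–Schwarz inequality give
$$\operatorname{Var}S_1\cdot\operatorname{Var}M\ge\frac{\lambda^2}{n^2}=\lambda^2\cdot\frac{\varepsilon^2}\Delta\cdot\frac1\Delta .$$
We have shown $\operatorname{Var}S_1\le C\varepsilon^2/\Delta$ and $\operatorname{Var}M\le C/\Delta$. For $\lambda\ge\frac12$, each of these upper bounds yields the claimed lower bound on the other variance. ∎
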